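\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[2]{\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\par\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
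\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\vol}{vol}

\title{Bott-Chern cohomology and balanced metrics on compact quotients of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Popovici's conjecture on balanced metrics for all compact quotients of Lie groups with a left-invariant complex structure, and in particular for all solvmanifolds. Namely, if such a manifold satisfies the $\del\delbar$-Lemma, then it is balanced, and the Aeppli class of every Gauduchon metric contains a balanced metric. More generally, we determine the balanced cone of every compact locally homogeneous Hermitian manifold with vanishing first Bott-Chern class. The last hypothesis cannot be dropped: we construct a solvmanifold carrying neither a balanced metric nor a non-zero closed positive $(1,1)$-current.
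\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$. The identity induces a map from its \emph{Bott-Chern cohomology} to its \emph{Aeppli cohomology},
\[
\iota\colon H^{\bullet,\bullet}_{BC}(X):=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}\longrightarrow H^{\bullet,\bullet}_{A}(X):=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}\;,
\]
which is an isomorphism when $X$ satisfies the \emph{$\del\delbar$-Lemma}, \cite{DGMS}. A Hermitian metric $\omega$ is \emph{balanced} if $d\omega^{n-1}=0$, and \emph{Gauduchon} if $\del\delbar\omega^{n-1}=0$. The classes of the forms $\omega^{n-1}$ make up, respectively, the \emph{balanced cone} and the \emph{Gauduchon cone},
\[
\mathcal B_X\subseteq H^{n-1,n-1}_{BC}(X;\R)\qquad\text{and}\qquad \mathcal G_X\subseteq H^{n-1,n-1}_{A}(X;\R)\;.
\]
The second cone is never empty, \cite{Gau}, while the first one often is, \cite{Mic}.

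The $\del\delbar$-Lemma does not imply the existence of a K\"ahler metric, and a basic problem in non-K\"ahler geometry is to decide which metrics it does provide. D. Popovici conjectured that \emph{every compact complex manifold satisfying the $\del\delbar$-Lemma is balanced and, more precisely, has $\iota(\mathcal B_X)=\mathcal G_X$}, \cite{Pop}, see also \cite{CRS}. Balanced metrics exist on manifolds bimeromorphic to K\"ahler manifolds, \cite{AB}. The equality of the cones is delicate even in the K\"ahler case, where it is related to the duality between pseudo-effective and movable classes. It holds for projective manifolds, \cite{FX,WN}, and for Moishezon manifolds, and it fails on many twistor spaces, \cite{CRS}.

Compact quotients $\Gamma\backslash G$ of Lie groups, endowed with left-invariant complex structures, are a main source of explicit examples far from these classes. D. Angella and H. Kasuya computed the Bott-Chern cohomology of complex parallelizable solvmanifolds and of solvmanifolds of splitting type, \cite{AK}. Several non-K\"ahler solvmanifolds turn out to satisfy the $\del\delbar$-Lemma, \cite{AK,Kas,CT}. On the metric side, the Fino-Vezzoni conjecture has recently been proven for locally homogeneous manifolds by J. Kwong, \cite{Kwo}, after a partial result in \cite{FV}; see \cite{CC} for the Streets-Tian conjecture. Those two problems start from a special metric, while in Popovici's conjecture the only datum is cohomological.

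\medskip

In this note, we prove the conjecture for all quotients $\Gamma\backslash G$, with no restriction on the group, on the invariant complex structure, or on the dimension.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:popovici}).\ }
{\itshape Let $X=\Gamma\backslash G$ be a compact quotient of a connected Lie group by a discrete subgroup, endowed with a left-invariant complex structure. If $X$ satisfies the $\del\delbar$-Lemma, then $X$ is balanced and $\iota(\mathcal B_X)=\mathcal G_X$. The same holds for every compact locally homogeneous Hermitian manifold with $c_1(X)=0$ in $H^2(X;\R)$.}
\smallskip

This follows from a description of the balanced cone that does not require the $\del\delbar$-Lemma. It concerns all cohomology classes, whether or not they have invariant representatives, and it applies to every complex nilmanifold.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:cone} and Example \ref{ex:sharp}).\ }
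{\itshape If $X$ is a compact locally homogeneous Hermitian manifold with $c_1^{BC}(X)=0$, then $\mathcal B_X=\iota^{-1}(\mathcal G_X)$. On the other hand, there is a solvmanifold with $\mathcal G_X=H^{n-1,n-1}_A(X;\R)$ and $\mathcal B_X=\varnothing$.}
\smallskip

The obstructions to balanced metrics are positive $(1,1)$-currents that are \emph{pluriclosed}, namely, $\del\delbar$-closed, whereas the Gauduchon cone only sees closed currents. So we have to turn a pluriclosed positive current into a closed one. For invariant \emph{metrics} on a balanced manifold, Kwong does this by maximizing the determinant in the Aeppli class, \cite{Kwo}, and we use his idea. The difficulty here is that the obstructions are degenerate: their kernels need not be integrable, nor carry a transverse complex structure. We produce a transversely Hermitian foliation by means of a positivity property of the Levi form of the kernel and of a Liouville theorem along the leaves.

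We do not settle the conjecture for arbitrary compact complex manifolds. Example \ref{ex:sharp} shows that a general proof would have to use more of the $\del\delbar$-Lemma than the absence of closed obstructions.

\section{Semi-positive pluriclosed forms on homogeneous spaces}\label{sec:hom}

Throughout this section, we work in the following setting.

\begin{assumption}\label{ass:hom}
Let $M=G/H$ be a connected simply-connected complex manifold of dimension $n$, with complex structure $J$ and base point $o$, such that:
\begin{enumerate}
\item the Lie group $G$, possibly disconnected, acts effectively by biholomorphisms, and $H$ is compact;
\item the Lie algebra $\g$ of $G$ is unimodular;
\item the $G$-invariant volume form $\vol$ has vanishing Chern-Ricci form.
\end{enumerate}
\end{assumption}

We identify invariant forms on $M$ with the $H$-invariant elements of $\wedge^\bullet(\g/\h)^*\subseteq\wedge^\bullet\g^*$. Then $d$ is the Chevalley-Eilenberg differential, and kernels of invariant forms are sub-spaces of $\g$ containing $\h$. For $x\in\g$, we write $i_x$ for the contraction and $L_x=d\,i_x+i_xd$. We lift $J$ to an $H$-equivariant endomorphism of $\g$ vanishing on $\h$, and we call \emph{$J$-subalgebra} a $J$-stable subalgebra containing $\h$. Given a $J$-subalgebra $\kk$, an invariant form is \emph{$\kk$-basic} if it is killed by $i_x$ and $L_x$ for every $x\in\kk$. Finally, we set
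\[
\cZ:=\left\{(d\beta)^{1,1}\;:\;\beta\text{ is a real invariant $1$-form}\right\}\;.
\]
The elements of $\cZ$ lie in $\imm\del+\imm\delbar$, and in particular they are pluriclosed.

\subsection{The complexified action}

For $\xi\in\g$, let $\xi^\sharp$ be the vector field on $M$ generated by $\exp(t\xi)$. For $\xi+i\eta\in\g_\C$, set $(\xi+i\eta)^\sharp:=\xi^\sharp+J\eta^\sharp$. This gives an infinitesimal holomorphic action of $\g_\C$. Denote by $\ev_x\colon\g_\C\to T_xM$ the evaluation at $x$, and by $\q_x$ its kernel.

Complexified actions were used by D.~M. Snow, \cite{Sno}. For nilpotent groups, the following result is contained in \cite{HRSTW}.

\begin{prop}\label{prop:complete}
For all $x,y\in M$, one has $\q_x+\overline{\q_y}=\g_\C$. Moreover, the simply-connected complex Lie group $G^\C$ with Lie algebra $\g_\C$ acts holomorphically and transitively on $M$.
\end{prop}

\begin{proof}
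The canonical bundle is flat and $M$ is simply-connected, so $\vol=i^{n^2}\Omega\wedge\bar\Omega$ for a holomorphic $n$-form $\Omega$. Each element of $G$ multiplies $\Omega$ by a holomorphic function of modulus one, hence by a constant. Since $d\,i_{J\xi^\sharp}\Omega=i\,d\,i_{\xi^\sharp}\Omega$, it follows that $\zeta^\sharp$ has constant divergence for every $\zeta\in\g_\C$.

By unimodularity, there is a $\g$-equivariant isomorphism $\wedge^{2n}\g^*\simeq\wedge^{\dim\h}\g$. Hence the Killing form induces a $\g$-invariant quadratic form $\kappa$ on $\wedge^{2n}\g^*$; (if $\h=0$, it is the square on $\wedge^0\g=\R$). Set $v(x):=(\ev_x|_\g)^*\vol_x$. Then $v(o)$ corresponds to a generator of $\wedge^{\dim\h}\h$. The Killing form is negative definite on $\h$, because $H$ is compact and the action is effective. By equivariance,
\begin{equation}\label{eq:kappa}
\kappa(v(x))\text{ is a non-zero constant on }M\;.
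\end{equation}

The map $a(x):=\ev_x^*\Omega_x\in\wedge^n\g_\C^*$ is holomorphic. Therefore the function $\kappa\bigl(a(x)\wedge\overline{a(y)}\bigr)$ is holomorphic in $x$ and anti-holomorphic in $y$. By \eqref{eq:kappa}, it is a non-zero constant on the diagonal, and hence on $M\times M$. So $a(x)\wedge\overline{a(y)}\neq0$, which is the first assertion.

For the second one, it suffices by \cite{Pal} to prove that each $\zeta^\sharp$ is complete. Let $\varphi_t$ be its local flow, and suppose that $x(t):=\varphi_t(x)$ is defined on $[0,t_0)$, with $t_0<\infty$. One has $\ev_{x(t)}=d\varphi_t\circ\ev_x\circ\, e^{-t\ad\zeta}$. The maps
\[
E_t:=\ev_x\circ\, e^{-t\ad\zeta}|_\g\colon\g\to T_xM
\]
are defined for all $t$. For $t<t_0$, we have $v(x(t))=e^{bt}E_t^*\vol_x$, where $b$ is the divergence of $\zeta^\sharp$. By \eqref{eq:kappa} and continuity, $E_t$ is surjective for all $t\in[0,t_0]$. Choose a smooth path $\eta\colon[0,t_0]\to\g$ with $E_t(\eta(t))=\zeta^\sharp(x)$. Then $\dot x(t)=\eta(t)^\sharp(x(t))$. Hence $x(t)=g(t)\cdot x$, where $g\colon[0,t_0]\to G$ solves $\dot g\,g^{-1}=\eta$ with $g(0)=1$. So $x(t)$ converges as $t\to t_0$, and $\zeta^\sharp$ is complete.
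\end{proof}

As a consequence, we get a Liouville property for all complex orbits.

\begin{cor}\label{cor:liouville}
Let $\kk$ be a $J$-subalgebra, and let $K\subseteq G$ be the corresponding connected subgroup. Every plurisubharmonic function bounded from above on the immersed complex submanifold $K\cdot o$ is constant. In particular, so are bounded holomorphic functions and non-negative pluriharmonic functions.
\end{cor}

\begin{proof}
Let $K^\C\subseteq G^\C$ be the connected subgroup with Lie algebra $\kk_\C$. Since $\ev_o(\kk_\C)=\kk/\h$, the orbit $K\cdot o$ is open in the connected manifold $K^\C\cdot o$. Being homogeneous, it is complete for the metric induced by a $G$-invariant metric on $M$. Hence $K\cdot o=K^\C\cdot o$. Any two of its points are thus joined by a chain of entire curves $z\mapsto\exp(z\zeta)\cdot x$, with $\zeta\in\kk_\C$, and the function is constant on each of them.
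\end{proof}

\subsection{The kernel of a semi-positive pluriclosed form}

Let $T\neq0$ be an invariant semi-positive pluriclosed $(1,1)$-form. Set
\[
\vv:=\ker T\;,\qquad \kk(T):=\{x\in\vv\;:\;[x,\vv]\subseteq\vv\}\;,\qquad N:=\g/\vv\;.
\]
By the Jacobi identity, $\kk(T)$ is an $H$-stable subalgebra containing $\h$, and it acts on $N$. Endow $N$ with the inner product $\langle x,y\rangle:=T(x,Jy)$. Since $T$ is pluriclosed, the real $3$-form
\[
\Theta:=dT(J\,\cdot,J\,\cdot,J\,\cdot)=i(\del-\delbar)T
\]
is closed. Consider the bracket $B\colon\wedge^2\vv\to N$, given by $B(x,y):=[x,y]\bmod\vv$, and the Levi form $Q(x):=B(x,Jx)$. By the formula for $dT$,
\begin{equation}\label{eq:theta}
\Theta(x,y,w)=-\langle B(Jx,Jy),w\rangle\qquad\text{for }x,y\in\vv\text{ and }w\in\g\;.
\end{equation}

\begin{lem}\label{lem:levi}
For $x,y\in\vv$, one has
\[
2\,\langle Q(x),Q(y)\rangle=|B(x,y)|^2+|B(Jx,Jy)|^2+|B(x,Jy)|^2+|B(Jx,y)|^2\;.
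\]
In particular, $\kk(T)=\{x\in\vv:Q(x)=0\}$, and this is a $J$-subalgebra.
\end{lem}

\begin{proof}
For $x_1,\dots,x_4\in\vv$, formula \eqref{eq:theta} gives
\[
0=d\Theta(x_1,\dots,x_4)=\sum_{j<k}(-1)^{j+k+1}\langle B(x_j,x_k),B(Jx_l,Jx_m)\rangle\;,
\]
where $l<m$ are the two remaining indices. Take $(x_1,\dots,x_4)=(x,Jx,y,Jy)$ to get the identity. If $Q(x)=0$, it yields $B(x,\cdot)=B(Jx,\cdot)=0$, whence the last assertion.
\end{proof}

\begin{lem}\label{lem:unitary}
The algebra $\kk:=\kk(T)$ acts on $N$ by skew-Hermitian endomorphisms.
\end{lem}

\begin{proof}
For $x\in\kk$, denote by $A_x$ the action of $\ad x$ on $N$, and set $\theta(x):=\tr_\R A_x$. Let $K$ be the connected subgroup with Lie algebra $\kk$, and let $r:=\dim_\C N$.

\step{1}{The action preserves $T$.}
For $A\in\mathrm{End}_\R(N)$ and $\sigma\in\wedge^2N^*$, write $A\cdot\sigma:=-\sigma(A\,\cdot,\cdot)-\sigma(\cdot,A\,\cdot)$. The adjoint of this operator is given by the transpose $A^t$. From $T(x,y)=\langle Jx,y\rangle$, one gets
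\[
J^*(A\cdot T)=A^t\cdot T\;,\qquad\langle A\cdot T,T\rangle=-\tr_\R A\;,\qquad|T|^2=r\;.
\]
For $x\in\kk$, we have $i_xdT=L_xT=A_x\cdot T$. Hence $i_x\Theta=J^*(A_{Jx}\cdot T)=A_{Jx}^t\cdot T$, which is a form on $N$. Since $d\Theta=0$ and $i_{Jx}i_x\Theta=0$, Cartan's formulas give
\[
0=L_xi_{Jx}\Theta-L_{Jx}i_x\Theta-i_{[x,Jx]}\Theta
=-A_x\cdot(A_x^t\cdot T)-A_{Jx}\cdot(A_{Jx}^t\cdot T)-A^t_{J[x,Jx]}\cdot T\;.
\]
Take the inner product with $T$, and use the Cauchy-Schwarz inequality:
\begin{equation}\label{eq:bochner}
\theta(J[x,Jx])=|A_x\cdot T|^2+|A_{Jx}\cdot T|^2\geq\tfrac1r\left(\theta(x)^2+\theta(Jx)^2\right)\;.
\end{equation}
The function $f(k\cdot o):=\log\det(\Ad k|_N)$ is well-defined on $K\cdot o$, because $H$ acts unitarily on $N$. Its differential is the $K$-invariant form $\theta$. Setting $d^cf:=-df\circ J$, we have $dd^cf(x,Jx)=\theta(J[x,Jx])$, so \eqref{eq:bochner} reads $dd^cf\geq\frac1r\,df\wedge d^cf$. This means that the negative function $-e^{-f/r}$ is plurisubharmonic. By Corollary \ref{cor:liouville}, we get $\theta=0$. Then \eqref{eq:bochner} gives $A_x\cdot T=0$.

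\step{2}{The action preserves $J$.}
By Step 1, the formula $\Phi(k\cdot o):=\Ad k\circ J\circ\Ad k^{-1}$ defines a $K$-equivariant map from $K\cdot o$ to the space of complex structures on $N$ compatible with the symplectic form $T$. This space is the Siegel domain, its complex structure at $J'$ being left multiplication by $J'$. The integrability of $J$ gives $[A_{Jx},J]=J\,[A_x,J]$, that is, $d\Phi_o(Jx)=J\,d\Phi_o(x)$. Thus $\Phi$ is a holomorphic map to a bounded domain, and it is constant by Corollary \ref{cor:liouville}.
\end{proof}

We can now make the kernel integrable without changing the Aeppli class.

\begin{prop}\label{prop:integrable}
There is a real $\kk(T)$-basic $1$-form $\beta$ such that $T+(d\beta)^{1,1}$ is semi-positive with kernel $\kk(T)$.
\end{prop}

\begin{proof}
Keep the above notation, and assume $\kk\neq\vv$, for otherwise $\beta=0$ works. By Lemma \ref{lem:unitary}, $i_x\Theta=0$ for $x\in\kk$. Being closed, $\Theta$ is then $K$-invariant, and \eqref{eq:theta} shows that $B(J\,\cdot,J\,\cdot)$ is $K$-equivariant. So is $B$. Hence
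\[
B_0:=\tfrac12\bigl(B+B(J\,\cdot,J\,\cdot)\bigr)\colon\wedge^2(\vv/\kk)\to N
\]
is a $K$-equivariant form of type $(1,1)$.

Let $C\subseteq N$ be the open convex cone of those $w$ for which $\langle w,B_0\rangle$ is positive definite, namely, $\langle w,Q(x)\rangle>0$ for all $x\in\vv\setminus\kk$. By Lemma \ref{lem:levi}, it contains $\sum_jQ(y_j)$, for any basis $\{y_j\}$ of $\vv$. It is a connected component of the $K$-stable set of those $w$ for which $\langle w,B_0\rangle$ is non-degenerate. Since $K$ is connected, it preserves $C$. Clearly, so does $H$.

By Lemma \ref{lem:unitary}, the group generated by $K$ and $H$ has compact closure in $\mathrm{GL}(N)$. Averaging over this closure, we find $w\in C$ fixed by $K$ and $H$. The form $\beta_0:=-\langle w,\cdot\rangle$ is $\kk$-basic. So $\kk$ lies in the kernel of $d\beta_0$ and, being $J$-stable, in the kernel of $(d\beta_0)^{1,1}$. Moreover, $d\beta_0(x,Jx)=\langle w,Q(x)\rangle>0$ for $x\in\vv\setminus\kk$. Take $\beta:=\varepsilon\beta_0$ with $\varepsilon>0$ small.
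\end{proof}

\subsection{Closed semi-positive forms}

The following is the main result of this section. Step 1 of its proof is a transverse version of the argument in \cite{Kwo}. As Stokes' theorem is not available transversely, we use a pointwise identity of the kind found in \cite{AI,IP}.

\begin{thm}\label{thm:closed}
Let $T\neq0$ be an invariant semi-positive pluriclosed $(1,1)$-form. Then there is a closed invariant semi-positive $(1,1)$-form $\omega\neq0$ such that
\begin{enumerate}
\item[(a)] either $\omega\in\cZ$,
\item[(b)] or $\omega-T\in\cZ$ and $\ker\omega\subseteq\ker T$.
\end{enumerate}
In particular, if $T\in\cZ$, then $\omega\in\cZ$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:integrable}, we may assume that $\kk:=\ker T$ is a subalgebra. We argue by induction on $m:=\dim_\C\g/\kk\geq1$. By Lemma \ref{lem:unitary}, applied to this new $T$, the form $T$ is $\kk$-basic and $\kk$ acts $\C$-linearly on $\g/\kk$. Hence the $\kk$-basic forms make up a bi-graded sub-algebra of $\wedge^{\bullet,\bullet}(\g/\kk)^*$, stable under $\del$ and $\delbar$. Set
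\[
\cZ_\kk:=\left\{(d\beta)^{1,1}\;:\;\beta\text{ is a real $\kk$-basic $1$-form}\right\}\subseteq\cZ\;.
\]

\step{1}{If $\cZ_\kk$ contains no non-zero semi-positive form, then {\rm(b)} holds.}
The semi-positive elements of $T+\cZ_\kk$ form a closed convex set containing no half-line, hence a compact set. Let $\omega$ maximize on it the determinant over $\g/\kk$. Then $\omega$ is positive definite on $\g/\kk$, and
\begin{equation}\label{eq:critical}
d\beta\wedge\omega^{m-1}=0\qquad\text{for every $\kk$-basic $1$-form }\beta\;.
\end{equation}
We claim that $d\omega=0$. If $m=1$, this holds for degree reasons. If $m\geq2$, consider the Lefschetz decomposition on $\g/\kk$,
\[
\del\omega=\tfrac1{m-1}\,\tau\wedge\omega+\psi\;,\qquad\psi\wedge\omega^{m-2}=0\;.
\]
The $(1,0)$-form $\tau$ is $\kk$-basic, by uniqueness, and $\del\omega^{m-1}=\tau\wedge\omega^{m-1}$. Applying \eqref{eq:critical} to $\bar\tau$, we get
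\[
i\del\delbar\omega^{m-1}=i\del(\bar\tau\wedge\omega^{m-1})=i\,\tau\wedge\bar\tau\wedge\omega^{m-1}\;.
\]
If $m=2$, then $\psi=0$ and the left-hand side vanishes, so $\tau=0$. If $m\geq3$, the left-hand side equals $(m-1)(m-2)\,i\,\del\omega\wedge\delbar\omega\wedge\omega^{m-3}$, because $\omega$ is pluriclosed. Therefore
\[
\tfrac1{m-1}\,i\,\tau\wedge\bar\tau\wedge\omega^{m-1}=(m-1)(m-2)\,i\,\psi\wedge\bar\psi\wedge\omega^{m-3}\;.
\]
By the Hodge-Riemann relations, the left-hand side is a positive multiple of $|\tau|^2\omega^m$, and the right-hand side is a negative multiple of $|\psi|^2\omega^m$. So $\tau=\psi=0$, proving the claim.

\step{2}{No element of $\cZ_\kk$ is positive definite on $\g/\kk$.}
Suppose that $\sigma=(d\beta)^{1,1}$ is, with $\beta$ a $\kk$-basic form. By invariance, there is $\delta>0$ such that $\sigma(u,Ju)\geq\delta\,\beta(u)^2$ for all $u\in TM$. Take $\xi\in\g\setminus\kk$, and consider the entire curve $c(s+it):=\exp((s+it)\xi)\cdot o$ given by Proposition \ref{prop:complete}. Since $\exp(s\xi)$ preserves $\beta$, we can write $c^*\beta=p(t)\,ds+q(t)\,dt$. Then
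\[
-p'(t)=\sigma(\del_sc,J\del_sc)\geq\delta\,p(t)^2\qquad\text{for all }t\in\R\;.
\]
A solution of this inequality with $p(t_0)<0$ blows up at a finite later time, and one with $p(t_0)>0$ at a finite earlier time. So $p=0$ and $\sigma(\xi,J\xi)=0$, a contradiction.

\step{3}{If $\cZ_\kk$ contains a semi-positive form $T_1\neq0$, then {\rm(a)} holds.}
Since $T_1$ is $\kk$-basic, we have $\kk\subseteq\kk(T_1)$. Hence Proposition \ref{prop:integrable} gives a non-zero semi-positive $T_2\in\cZ_\kk$ whose kernel is the subalgebra $\kk(T_1)$. By Step 2, this kernel strictly contains $\kk$; in particular, the present case does not occur for $m=1$. The inductive hypothesis, applied to $T_2\in\cZ$, gives (a).
\end{proof}

Closed semi-positive forms, in turn, come from flat quotients.

\begin{prop}\label{prop:flat}
Let $\omega\neq0$ be a closed invariant semi-positive $(1,1)$-form of rank $m$, and let $\kk:=\ker\omega$. There is a holomorphic fibre bundle $\pi\colon M\to\C^m$, with fibre $K\cdot o$, such that $\omega$ is the pull-back of the Euclidean K\"ahler form. It is equivariant for an action of $G$ on $\C^m$ by holomorphic isometries.
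\end{prop}

\begin{proof}
As $\omega$ is closed, $\kk$ is a $J$-subalgebra. Write $M=\tilde G/\tilde H$, where $\tilde G$ is the connected simply-connected group with Lie algebra $\g$; then $\tilde H$ is connected. The cocycle $x\mapsto i_x\omega$ defines an affine action of $\tilde G$ on $\g^*$. The identity component $\tilde K$ of the stabilizer of $0$ is a closed subgroup with Lie algebra $\kk$. By Lemma \ref{lem:unitary}, $J$ and $\omega$ descend to $W:=\tilde G/\tilde K$. So $W$ is a simply-connected homogeneous K\"ahler manifold, and the projection $\pi\colon M\to W$ is holomorphic.

The fibres of $\pi$ are the leaves of $\ker\omega$, so $G$ acts on $W$ by holomorphic isometries. The fields $\zeta^\sharp$ project to $W$. Thus $\pi$ is an equivariant map of $G^\C$-homogeneous spaces, and hence a holomorphic fibre bundle.

By the theorem of J. Dorfmeister and K. Nakajima, \cite{DN}, a homogeneous K\"ahler manifold is a holomorphic fibre bundle over a bounded domain, whose fibre, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and of a flag manifold. By Corollary \ref{cor:liouville} for $\g$, the bounded domain is here a point. Hence $W=\C^{m'}\times F$, with $F$ a flag manifold. It remains to show that $F$ is a point.

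Killing fields of $W$ split along the two factors. So $\g$ maps onto a transitive algebra $\uu$ of holomorphic Killing fields of $F$, which is of compact type. A central element of $\uu$ has a zero, since $\chi(F)>0$, and so vanishes by transitivity. Thus $\uu$ is compact semi-simple. Every ideal of $\uu_\C$ is then the complexification of an ideal of $\uu$, so $\uu_\C$ acts effectively on $F$.

Suppose that $F$ is not a point. The isotropy algebra $\p\subset\uu_\C$ at the image of $o$ is a proper parabolic subalgebra, and so is $\bar\p$. Since $\overline{\q_o}$ maps into $\bar\p$, Proposition \ref{prop:complete} shows that $\bar\p$ spans the tangent space of $F$ at every point. The nilpotent radical of $\bar\p$ is non-zero, and it has a common zero on $F$ by Borel's fixed point theorem. Its zero set is $\bar\p$-invariant, hence equal to $F$. This contradicts effectiveness.
\end{proof}

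\section{Applications}

We now apply these results to compact quotients. By a \emph{compact locally homogeneous Hermitian manifold} we mean a compact complex manifold $X=\Gamma\backslash M$ of dimension $n\geq2$, where $M=G/H$ is connected, simply-connected and satisfies condition (1) in Assumption \ref{ass:hom}, and $\Gamma\subseteq G$ is a discrete subgroup acting freely. Compact quotients of connected Lie groups are the case $H=\{1\}$, after passing to the universal covering group.

Since $\Gamma$ is co-compact, $G$ is unimodular and $\Gamma\backslash G$ carries an invariant probability measure. We use the symmetrization map of F.~A. Belgun, \cite{Bel}, see also \cite{FG,Kwo}: for a current $S$ on $X$, lifted to $M$,
\[
\mu(S):=\int_{\Gamma\backslash G}g^*S\;dg\;.
\]
This is an invariant current, hence a smooth invariant form. The map $\mu$ commutes with $\del$ and $\delbar$, fixes invariant forms and commutes with multiplication by them. It sends non-zero positive currents to non-zero semi-positive forms.

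Suppose that $c_1^{BC}(X)=0$. Then the Chern-Ricci form $\rho$ of the invariant volume equals $i\del\delbar f$ for a function $f$ on $X$, and so $\rho=\mu(\rho)=i\del\delbar\mu(f)=0$. Hence $M$ satisfies Assumption \ref{ass:hom}.

\subsection{Currents}

The following result extends Theorem \ref{thm:closed} to currents that are not invariant.

\begin{thm}\label{thm:currents}
Let $X$ be a compact locally homogeneous Hermitian manifold with $c_1^{BC}(X)=0$, and let $S\neq0$ be a positive pluriclosed $(1,1)$-current on $X$. Then there is a smooth closed semi-positive $(1,1)$-form $\eta\neq0$ on $X$ such that either $\eta\in\cZ$, or
\[
\int_XS\wedge\Psi=\int_X\eta\wedge\Psi\qquad\text{for every closed $(n-1,n-1)$-form }\Psi\;.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:closed} to $T:=\mu(S)$. In case (a), take $\eta:=\omega$. In case (b), let $\pi\colon M\to\C^m$ be the bundle associated to $\omega$ by Proposition \ref{prop:flat}.

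\step{1}{The current $S$ is the pull-back of a current $S_0$ on $\C^m$.}
We may assume $m<n$. Let $\gamma$ be an invariant Hermitian metric. The positive measure $S\wedge\omega^m\wedge\gamma^{n-m-1}$ has symmetrization $T\wedge\omega^m\wedge\gamma^{n-m-1}$, which vanishes because $\ker\omega\subseteq\ker T$. So the measure itself vanishes, that is, $S$ has zero trace along the fibres of $\pi$. By positivity,
\[
S=i\sum_{j,k=1}^m s_{jk}\,dz_j\wedge d\bar z_k\;,
\]
where $z_1,\dots,z_m$ are the components of $\pi$.

Consider a holomorphic trivialization $\pi^{-1}(V)\simeq V\times(K\cdot o)$. The equation $\del\delbar S=0$ implies that the distributions $s_{jk}$ are pluriharmonic in the second variable. Take $c\in\C^m$ and a test function $\chi\geq0$ on $V$. Then $\int_V\chi\sum s_{jk}c_j\bar c_k$ is a non-negative pluriharmonic distribution on $K\cdot o$. It is therefore a smooth function, and a constant by Corollary \ref{cor:liouville}. Thus $S=\pi^*S_0$, where $S_0$ is positive, pluriclosed, and $\Gamma$-invariant.

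\step{2}{The heat flow deforms $S_0$ to a constant form.}
The $\Gamma$-translates of a compact set cover $\C^m$, so $S_0$ has uniformly bounded mass on unit balls. Let $S_t:=e^{-t\Delta}S_0$ be the convolution of its coefficients with the Euclidean heat kernel. For $t>0$, the form $S_t$ is smooth, semi-positive, pluriclosed, and $\Gamma$-invariant. The K\"ahler identity $\del^*=i[\Lambda,\delbar]$ gives
\[
\tfrac{d}{dt}S_t=-2(\del\del^*+\del^*\del)S_t=-2\,\del(\del^*S_t)+2i\,\delbar(\Lambda\del S_t)\;,
\]
where $\del^*S_t$ and $\Lambda\del S_t$ are $\Gamma$-invariant. Hence, for $\Psi$ closed, $\int_X\pi^*S_t\wedge\Psi$ does not depend on $t$. Letting $t\to0$, we see that it equals $\int_XS\wedge\Psi$.

For $t\geq1$, the mass bound gives $|S_t|\leq C$ and $|\nabla S_t|\leq C\,t^{-1/2}$. So, along a sequence $t\to\infty$, the forms $S_t$ converge locally uniformly to a $\Gamma$-invariant semi-positive form $S_\infty$ with constant coefficients. The form $\eta:=\pi^*S_\infty$ is closed and satisfies the required identity.

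Finally, averaging over $\Gamma\backslash G$ commutes with the heat flow, because $G$ acts on $\C^m$ by isometries. So the average of $\Lambda S_t$ is the same positive constant for all $t$. It follows that $\eta\neq0$.
\end{proof}

\subsection{The balanced cone}

Recall that every positive definite $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian metric, \cite{Mic}.

\begin{thm}\label{thm:cone}
Let $X$ be a compact locally homogeneous Hermitian manifold with $c_1^{BC}(X)=0$. Then $\mathcal B_X=\iota^{-1}(\mathcal G_X)$.
\end{thm}

\begin{proof}
Clearly $\iota(\mathcal B_X)\subseteq\mathcal G_X$. Conversely, let $\Psi$ be a closed real $(n-1,n-1)$-form that is Aeppli-cohomologous to $\gamma^{n-1}$, for a Gauduchon metric $\gamma$. For every closed semi-positive $(1,1)$-form $\eta\neq0$, we have
\begin{equation}\label{eq:positive}
\int_X\eta\wedge\Psi=\int_X\eta\wedge\gamma^{n-1}>0\;.
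\end{equation}
Suppose that the Bott-Chern class of $\Psi$ contains no positive definite form. By the Hahn-Banach theorem, a current $S\neq0$ separates the open cone of positive definite forms from the affine space of real representatives of this class. Then $S$ is positive and pluriclosed, and $\int_XS\wedge\Psi\leq0$. Let $\eta$ be as in Theorem \ref{thm:currents}. The integral $\int_X\eta\wedge\Psi$ is either $0$ or $\int_XS\wedge\Psi$, and both cases contradict \eqref{eq:positive}.
\end{proof}

Following \cite{PU}, a metric $\gamma$ is \emph{superstrong Gauduchon} if $\del\gamma^{n-1}$ is $\del\delbar$-exact. The next corollary applies to every nilmanifold with a left-invariant complex structure, since its canonical bundle is trivial, \cite{BDV}.

\begin{cor}\label{cor:criterion}
For $X$ as in Theorem \ref{thm:cone}, the following are equivalent:
\begin{enumerate}
\item $X$ admits a balanced metric;
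\item $X$ admits a superstrong Gauduchon metric;
\item $\cZ$ contains no non-zero closed semi-positive form.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). If $\del\gamma^{n-1}=\del\delbar u$, then $\Psi:=\gamma^{n-1}-\delbar u-\del\bar u$ is closed, and \eqref{eq:positive} gives (3). If (1) fails, then by \cite{Mic} there is a positive current $S\neq0$ which is the $(1,1)$-component of an exact current. Then $\mu(S)\in\cZ$, and (3) fails by Theorem \ref{thm:closed}.
\end{proof}

\subsection{Manifolds satisfying the $\del\delbar$-Lemma}

We arrive at the announced result, for which only a small part of the $\del\delbar$-Lemma is needed.

\begin{thm}\label{thm:popovici}
Let $X$ be a compact quotient of a connected Lie group by a discrete subgroup, endowed with a left-invariant complex structure, or, more generally, a compact locally homogeneous Hermitian manifold with $c_1(X)=0$ in $H^2(X;\R)$. Suppose that $\iota\colon H^{1,1}_{BC}(X)\to H^{1,1}_A(X)$ is injective, as is the case if $X$ satisfies the $\del\delbar$-Lemma. Then $X$ is balanced, and $\iota(\mathcal B_X)=\mathcal G_X$.
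\end{thm}

\begin{proof}
For a quotient of a Lie group, a left-invariant frame trivializes $T^{1,0}X$ as a smooth complex vector bundle, so $c_1(X)=0$ in this case too. The Chern-Ricci form is then a $d$-exact $(1,1)$-form, and so its Aeppli class vanishes. By injectivity, $c_1^{BC}(X)=0$.

By the duality between Bott-Chern and Aeppli cohomologies, \cite{Sch}, the map $\iota$ is surjective in bi-degree $(n-1,n-1)$. Hence Theorem \ref{thm:cone} gives $\iota(\mathcal B_X)=\mathcal G_X$, and this cone is non-empty by \cite{Gau}.
\end{proof}

\section{Examples}

The first example shows that, in Theorem \ref{thm:cone} and Corollary \ref{cor:criterion}, the condition $c_1^{BC}(X)=0$ cannot be weakened to $c_1(X)=0$.

\begin{ex}[A non-balanced solvmanifold without closed positive $(1,1)$-currents]\label{ex:sharp}
Let $\g_0$ be the real $12$-dimensional Lie algebra with $(1,0)$-forms $\varphi^j=e^j+if^j$ satisfying, for $\theta:=\frac12f^3$,
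\begin{align*}
d\varphi^1&=\theta\wedge\varphi^1\;, & d\varphi^4&=-2\theta\wedge\varphi^4+f^2\wedge\varphi^1\;,\\
d\varphi^2&=-3\theta\wedge\varphi^2\;, & d\varphi^5&=-\theta\wedge\varphi^5-f^1\wedge\varphi^3+f^4\wedge\varphi^1\;,\\
d\varphi^3&=-2\theta\wedge\varphi^3+f^1\wedge\varphi^2+f^2\wedge\varphi^1\;, & d\varphi^6&=f^1\wedge\varphi^5-f^5\wedge\varphi^1+f^1\wedge\varphi^1\;.
\end{align*}
Substitution gives $d\theta=0$ and $d^2=0$. No $(0,2)$-term occurs, so the complex structure is integrable. Let $\{E_j,\,F_j=JE_j\}$ be the dual basis, and set $a:=2F_3$. Then $\g_0=\R a\ltimes\n$, where $\n:=\ker\theta$ is nilpotent, because the equations are triangular modulo $\theta$. The derivation $\ad a$ of $\n$ has the following basis of eigenvectors, in which the structure constants are rational:
\[
\begin{array}{c|c|c|c|c|c}
\text{weight}&-1&0&1&2&3\\ \hline
\text{vectors}&E_1,\ F_1+F_5&E_6,\ F_6&E_5,\ F_5&E_3,\ E_4,\ F_4&E_2,\ F_2
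\end{array}
\]
Denote by $\n_\Z$ the $\Z$-span of this basis.

To get a lattice, we imitate the construction of Inoue surfaces. Let $\mathbb K$ be a cubic field with one real embedding $\sigma$ and a complex embedding $\sigma'$. Take a unit $u$ with $\sigma(u)=e^{t_0}>1$, and write $\sigma'(u)=e^{ct_0}$, so that $\mathrm{Re}\,c=-\frac12$. Let $\n':=\n\otimes_\R\C$, with its natural complex structure. Set $\g:=\g_0\ltimes\n'$, where $\n$ acts trivially and $a$ acts as $c\cdot\ad a$. As this action is $\C$-linear, $\g$ has an integrable complex structure.

The nilpotent ideal $\n\oplus\n'$ has the rational structure $\n_\Z\otimes\mathbb K$. On the part of weight $w$, the automorphism $e^{t_0\ad a}$ is multiplication by $u^w$. So it preserves $\n_\Z\otimes\mathcal O_{\mathbb K}$, and hence the lattice $\Gamma'$ of the nilpotent group generated by $\exp(\n_\Z\otimes\mathcal O_{\mathbb K})$. Thus $\Gamma:=t_0\Z\ltimes\Gamma'$ is a lattice in the simply-connected group $G$ with Lie algebra $\g$. We get a solvmanifold $X:=\Gamma\backslash G$ of complex dimension $n=17$.

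We have $de^6=\mathrm{Im}(\varphi^1\wedge\varphi^5)-e^1\wedge f^1$. So the semi-positive form $e^1\wedge f^1$ is the $(1,1)$-component of an exact form, and $X$ is not balanced by Stokes' theorem.

We claim that $X$ has no non-zero closed positive $(1,1)$-current. By symmetrization, it suffices to consider a closed invariant semi-positive form $\eta$. Its kernel $\kk$ is a $J$-subalgebra, and it contains every $x$ with $\eta(x,Jx)=0$. Closedness gives
\begin{equation}\label{eq:weight}
\eta([a,x],Jx)+\eta(x,[a,Jx])=\eta(a,[x,Jx])\;.
\end{equation}
If $x$ is $E_2$, $E_4$, $E_5$, or a vector of non-zero weight in $\n'$, then $[x,Jx]=0$, and \eqref{eq:weight} gives $x\in\kk$. Next, $[E_2,F_1]=E_3$ and $[F_3,E_2]\in\kk$, so $d\eta(E_2,F_1,F_3)=0$ gives $\eta(E_3,F_3)=0$. Hence $E_3$ and $a$ lie in $\kk$, and now \eqref{eq:weight} gives $E_1\in\kk$. Finally, $[E_1,F_5]=-E_6$ and $[F_1,F_5]=-2F_6$, so $\kk$ also contains the vectors of weight zero of $\n$ and of $\n'$. Thus $\eta=0$.

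By the Hahn-Banach theorem, a real Aeppli class of bi-degree $(n-1,n-1)$ with no positive definite representative would yield a non-zero closed positive $(1,1)$-current. Therefore $\mathcal G_X=H^{n-1,n-1}_A(X;\R)$, while $\mathcal B_X=\varnothing$. In particular, the zero class contains a superstrong Gauduchon metric, although $X$ is not balanced.
\end{ex}

The second example shows that quotients $\Gamma\backslash G$ satisfying the $\del\delbar$-Lemma need not be solvmanifolds.

\begin{ex}[A non-solvable quotient satisfying the $\del\delbar$-Lemma]
Let $\lambda^{\pm1}$ be the eigenvalues of a matrix in $\mathrm{SL}(2;\Z[i])$ with trace $1+i$. Then $|\lambda|\neq1$ and $\lambda\notin\R$. For $\tau\in\C\setminus\R$, choose a smooth character $\alpha\colon\C\to\C^*$ with $\alpha(1)=\lambda$ and $\alpha(\tau)=1$. The group $R:=\C\ltimes\C^2$, with $z$ acting by $\mathrm{diag}(\alpha(z),\alpha(z)^{-1})$, has a lattice. The quotient $Y$ is a manifold of Nakamura type, a flat torus bundle over $\C/(\Z+\tau\Z)$, with coordinates $(z,w_1,w_2)$.

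Choose $\tau$ outside a countable set, so that the flat line bundles on the base with monodromy $(\lambda^j\bar\lambda^k,1)\neq(1,1)$ are holomorphically non-trivial, and hence have no cohomology. By the Leray spectral sequence, the Dolbeault cohomology of $Y$ is then represented by the single-valued monomials in the differentials of the coordinates and their conjugates. The same holds with coefficients in any of these line bundles. For trivial coefficients, these are the $16$ products of $dz$, $d\bar z$, $dw_1\wedge dw_2$, $d\bar w_1\wedge d\bar w_2$. They are closed, so they also give a basis of the de Rham cohomology, \cite[Proposition 1.1]{AK}.

Let $S:=\mathrm{SL}(2;\C)$, and let $\Lambda\subset S$ lift the fundamental group of a hyperbolic rational homology $3$-sphere. The threefold $P:=\Lambda\backslash S$ has the Betti numbers of $\mathbb S^3\times\mathbb S^3$. Moreover, $h^{0,1}(P)=b_1(\Lambda)=0$, see \cite{Ghy}, and $h^{0,2}(P)=0$ by Serre duality. Let $e,h,f$ be the standard basis of $\mathfrak s^{1,0}$. Define a Lie algebra homomorphism $\phi\colon\mathfrak r^{0,1}\to\mathfrak s^{1,0}$ by
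\[
\phi(\del_{\bar z})=\tfrac12(\del_{\bar z}\log\bar\alpha)\,h\;,\qquad\phi(\bar\alpha\,\del_{\bar w_1})=e\;,\qquad\phi(\bar\alpha^{-1}\del_{\bar w_2})=0\;.
\]
The sum of $\mathfrak s^{0,1}$ and of the graph of $\phi$ is the $(0,1)$-space of a left-invariant complex structure on $S\times R$. It makes $X:=P\times Y$ a holomorphic family over $Y$ with fibre $P$.

The relative tangent bundle is the pull-back of $\mathcal E:=(Y\times\mathfrak s^{1,0},\ \delbar+\ad\phi)$. For $e_+:=\bar\alpha^{-1}e$ and $e_-:=\bar\alpha f$, we have
\[
\delbar e_+=0\;,\qquad\delbar h=-2\,d\bar w_1\otimes e_+\;,\qquad\delbar e_-=d\bar w_1\otimes h\;.
\]
So $\mathcal E$ is filtered by flat line bundles as above. Its cohomology $H^{\bullet,\bullet}_{\delbar}(Y;\mathcal E)$ is therefore computed by the products of $dz$, $d\bar z$, $dw_1\wedge dw_2$ with
\[
h\;,\qquad d\bar w_1\otimes e_+\;,\qquad d\bar w_2\otimes e_-\;,\qquad d\bar w_1\wedge d\bar w_2\otimes h\;.
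\]
This complex is acyclic.

Now filter $\Omega^\bullet_X$ by the degree along $Y$. The exterior powers of $\mathcal E^*$ are $\mathcal O,\mathcal E,\mathcal E,\mathcal O$, and the direct images of $\mathcal O_X$ are $\mathcal O,0,0,\mathcal O$. Hence $\sum h^{p,q}(X)\leq4\cdot16=\sum b_k(X)$, and equality holds by the Fr\"olicher inequality. So both the Fr\"olicher spectral sequence and that of the filtration degenerate. In particular, the holomorphic volume form of the fibres extends to a closed holomorphic $3$-form $\Xi$ on $X$.

By the Leray-Hirsch theorem, the cohomology of $X$ is generated by $\Xi$, $\bar\Xi$ and the above forms on $Y$. It is thus spanned by closed forms of pure type. Hence the Hodge filtration satisfies $F^p+\overline{F^{k-p+1}}=H^k(X;\C)$, and the sum is direct by Poincar\'e duality. By \cite[5.21]{DGMS}, $X$ satisfies the $\del\delbar$-Lemma, and Theorem \ref{thm:popovici} applies to it.
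\end{ex}

\end{document}
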